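# Sets in homotopy type theory: more than a ΠW-pretopos, less than a predicative topos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rijke and Spitters proved that the sets of homotopy type theory form a ΠW-pretopos, and a topos under propositional resizing. We strengthen this: in that topos all Yoneda groups Ext² are small. This property is not a consequence of the topos axioms, even together with excluded middle and smallness of Ext¹. We then show that degree two is optimal. We construct models of homotopy type theory with excluded middle in which Extⁿ is large for every n ≥ 3, and in which the axiom of multiple choice and the collection axiom fail in every universe. Hence the sets need not form a predicative topos, even with resizing. This settles the problem left open by Rijke and Spitters and, under resizing, the smallness question of Christensen and Flaten.

## 1. Introduction

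### Setting

HoTT means intensional Martin-Löf type theory with W-types, pushouts, truncations, and univalent universes $U_0:U_1:\cdots$ closed under the type formers. Pushouts and truncations give all the higher inductive types used in [RS]. For the model constructions we follow [Sh]: universes are à la Tarski, and their closure under W-types and higher inductive types is understood up to equivalence. Models are built in ZFC with a proper class of inaccessible cardinals.

Fix a universe $U$. A type is *small* if it is equivalent to a type in $U$. A *predicative topos* is a ΠW-pretopos satisfying the axiom of multiple choice, AMC [vdB]. Applied to $X\to 1$, AMC for $\mathrm{Set}_U$ implies the first statement below. The second is the collection axiom.

* **WISC**$_U(X)$. There merely exist $T:U$, $D:T\to U$ and surjections $D_t\to X$ such that, for every set $E:U$ and surjection $E\to X$, there merely exist $t:T$ and a map $D_t\to E$ over $X$.
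* **Coll**$_U$. For $A:U$ and a surjection $C\to A$, with $C$ in any universe, there merely exist $B:U$ and a map $B\to C$ whose composite to $A$ is surjective.

For a ring $R$ and modules $A,B$ in $U$, the Yoneda group $\mathrm{Ext}^n_R(B,A)$ consists of the exact sequences
$$0\to A\to M_n\to\cdots\to M_1\to B\to 0$$
with terms in $U$, modulo zigzags of morphisms fixing both ends. A priori it lies in the next universe.

### Previous results

* Rijke and Spitters [RS] proved that $\mathrm{Set}_U$ is a ΠW-pretopos, and a topos under resizing. They left AMC and collection open, writing that these seem difficult to derive "even when we add resizing rules".
* Rijke [Ri] constructed truncations and quotients from pushouts, and proved a replacement principle without resizing.
* Christensen and Flaten [CF] proved that $\mathrm{Ext}^1_R(B,A)$ is small. Their first open question asks whether $\mathrm{Ext}^n$ is small for $n\ge2$, and whether it is independent of the universe.
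* Swan [Sw] announced that WISC, collection and fullness fail in cubical sets over a metatheory with Brouwer's continuity principle. Power sets imply fullness, so this leaves the case of resizing open.
* Without univalence, WISC can fail in ZF [vdB, Ka] and in a Boolean topos [Ro].

### New results

**Theorem A** (in HoTT). *The ΠW-pretopos $\mathrm{Set}_U$ has the following further properties. Let $R$ be a ring, $A,B$ modules and $X$ a set, all in $U$.*

1. *$\mathrm{Ext}^2_R(R[X],A)$ embeds in the small group $\|X\to K(A,2)\|_0$, where $R[X]$ is the free module on $X$.*
2. *$\mathrm{Ext}^2_R(B,A)$ has a homomorphism with small kernel to a small group.*
3. *Under propositional resizing, $\mathrm{Set}_U$ is a topos in which $\mathrm{Ext}^n_R(B,A)$ is small for all $n\le2$.*

The strengthening is strict.

**Theorem B.** *There is a model of extensional type theory with quotients, W-types, excluded middle and a universe $U$ in which $\mathrm{Set}_U$ is a topos with natural numbers and all groups $\mathrm{Ext}^1_R(B,A)$ are small, but $\mathrm{Ext}^2_{\mathbb Z}(\mathbb Z[\mathbb N],\mathbb Q)$ embeds in no small set.*

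It cannot be extended to higher degrees, or to AMC.

**Theorem C.** *There is a model of HoTT with excluded middle, and hence resizing, in which the following hold for $X=\mathbb N$ and every $m$.*

1. *WISC$_{U_m}(X)$ is false. Thus $\mathrm{Set}_{U_m}$ is a Boolean topos but not a predicative topos.*
2. *Coll$_{U_m}$ fails for a surjection onto $X$ from a set in $U_{m+1}$.*
3. *For every $n\ge3$, the group $\mathrm{Ext}^n_{\mathbb Z}(\mathbb Z[X],\mathbb Q)$ computed in $U_m$ is not a subquotient of a set in $U_m$. Its map to the same group computed in $U_{m+1}$ is not surjective.*

*There is also such a model satisfying dependent choice, with $X=2^{\mathbb N}$.*

In particular, **HoTT with resizing proves that all groups $\mathrm{Ext}^n$ are small if and only if $n\le2$.** I do not know whether Theorem A(3) needs resizing for $\mathrm{Ext}^2$ to be small.

**Theorem D.** *There is a model of HoTT with excluded middle in which Coll$_{U_m}$ holds for all $m$, but WISC$_{U_0}(\mathbb N)$ is false.*

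So the implication from collection to AMC stated in [RS, §3.4] is valid only if the witnessing family may lie in a larger universe.

### The idea of the models

Roberts [Ro] refutes WISC using sets acted on by a large product of groups: any small family of covers is defeated by a cover that uses fresh coordinates. We use that argument. The obstacle is that a univalent universe must contain types such as $\mathbb N\to K(A,n)$, and fresh coordinates normally make these types large.

We therefore replace the groups by loop groups of acyclic spaces $Y_i$ whose fundamental groups have no small nontrivial quotients. A given small type cannot detect $Y_i$ for large $i$, and this lets us build universes. Yoneda Ext, however, detects the cohomology of the discrete group $\pi_1Y_i$. Acyclicity forces that cohomology, with trivial coefficients, to vanish only in degrees one and two.

## 2. Proof of Theorem A

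We work in HoTT and use these known facts.

* $\mathrm{Ext}^1$ is small. The functors $\mathrm{Ext}^n$ are additive and have the usual long exact sequence in the first variable [CF].
* Direct sums of modules indexed by a set are exact [F, Theorem 3.3.10].
* The pointed types $K(A,n)$ are small and functorial in $A$, and they send short exact sequences to fibre sequences. Also $\Omega K(A,2)\simeq K(A,1)$ is the type of $A$-torsors [BDR; Ri; CF, §2.2].

Put $H^n(X;A)=\|X\to K(A,n)\|_0$ and $P=R[X]$. A short exact sequence $A\to M\to Q$ gives an exact sequence
$$H^1(X;M)\to H^1(X;Q)\xrightarrow{\ \delta\ }H^2(X;A),\tag{1}$$
natural in the short exact sequence.

**Lemma 2.1.** *Sending an extension to its fibres over the generators $[x]\in P$ defines a bijection $\tau:\mathrm{Ext}^1_R(P,Q)\to H^1(X;Q)$, natural in $Q$.*

*Proof.* A morphism of extensions induces equivariant maps of fibres, which gives naturality. For a family $(T_x)_{x:X}$ of $Q$-torsors, define
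$$E(T)=\Big(Q\oplus R\big[\textstyle\sum_xT_x\big]\Big)\Big/\big\langle [x,q+t]-[x,t]-q\big\rangle .$$
We claim that $0\to Q\to E(T)\to P\to0$ is exact.

Suppose first that $X$ is a point. Exactness is a proposition, so we may assume $T=Q$. Then $[t]\mapsto(t,1)$ identifies $E(T)$ with $Q\oplus R$. In general, the sequence is the pushout of the direct sum of the sequences $Q\to E(T_x)\to R$ along the sum map $\bigoplus_XQ\to Q$. So it is exact.

The map $t\mapsto[x,t]$ from $T_x$ to the fibre over $[x]$ is a map of torsors, hence an isomorphism. Conversely, if $T$ is the family of fibres of an extension $E$, the evident map $E(T)\to E$ is a morphism of extensions, hence an isomorphism. ∎

The truncation in $H^1$ stands outside the product over $X$. Moving it inside requires choice, and we do not use the assertion in [CF, §2.1] that $\mathrm{Ext}^1$ sends infinite sums to products.

**Proof of A(1).** Let $\xi=(A\to M\to N\to P)$ be a 2-extension. Put $Q=M/A$, with projection $p:M\to Q$, and let $e$ be the extension $Q\to N\to P$. Define $\theta(\xi)=\delta(\tau(e))$.

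Suppose a morphism $\xi\to\xi'$ is $f:A\to A'$ on the left and the identity on $P$. Naturality of $\tau$ and $\delta$ gives $\theta(\xi')=f_*\theta(\xi)$. Hence $\theta$ descends to a natural transformation
$$\mathrm{Ext}^2_R(P,-)\to H^2(X;-).$$
Both functors are additive, so $\theta$ is a homomorphism.

Suppose $\theta(\xi)=0$. By (1) and Lemma 2.1, there merely exist an extension $M\to N'\to P$ and a morphism from it to $e$ which is $p$ on the left and the identity on the right. Consider the 2-extension
$$0\to A\to A\oplus M\to N'\to P\to0,$$
whose first two maps are $a\mapsto(a,0)$ and $(a,m)\mapsto m$. It maps to $\xi$, using $(a,m)\mapsto a+m$ and $N'\to N$. It also maps to the zero extension $A=A\xrightarrow{0}P=P$, using the first projection and $N'\to P$. So $[\xi]=0$. ∎

**Proof of A(2).** Take $0\to L\to R[B]\to B\to0$. By A(1) and the long exact sequence, the composite
$$\Theta:\mathrm{Ext}^2_R(B,A)\to\mathrm{Ext}^2_R(R[B],A)\to H^2(B;A)$$
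has kernel isomorphic to the cokernel of $\mathrm{Ext}^1_R(R[B],A)\to\mathrm{Ext}^1_R(L,A)$. This cokernel is small. ∎

**Proof of A(3).** By [RS] and [CF], only degree two remains. It suffices to show that each fibre $T$ of $\Theta$ is small.

An element of $T$ gives an equivalence $T\simeq\ker\Theta$. Smallness is a proposition by univalence, so $\|T\|$ implies that $T$ is small. By resizing, $\|T\|$ is small. Hence $T\simeq\sum_{z:\|T\|}T$ is a small sum of small types. ∎

## 3. Large acyclic spaces

From now on we work in the classical metatheory. Limits and colimits of spaces are homotopical. For an inaccessible $\kappa$, a space is *$\kappa$-small* if its set of components and all its homotopy groups have cardinality less than $\kappa$.

For an ordinal $i$, let $k_i=\mathbb Q(t_\xi:\xi<\omega+i)$, a field of cardinality $\max(\omega,|i|)$. Let $Y_i$ be the homotopy fibre of $BGL(k_i)\to BGL(k_i)^+$. We use the following facts about a field $k$ [W, §IV.1 and its exercises, and V.6.7.1].

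* This fibre is connected and acyclic. Its fundamental group is the Steinberg group $St(k)$, a perfect central extension of the stable group $SL(k)$.
* $BSL(k)^+$ and $BSt(k)^+$ are the 1-connected and 2-connected covers of the H-space $BGL(k)^+$.
* $K_{n-1}(k)$ is a direct summand of $K_n(k(t))$.

Put $G_i=\pi_1Y_i=St(k_i)$. Choose a simplicial group $\mathbb G_i$ of cardinality $|k_i|$ with $B\mathbb G_i\simeq Y_i$. For a set $J$ of ordinals, let $\mathbb G_J$ and $G_J$ be the groups of finitely supported families in $\prod_{i\in J}\mathbb G_i$ and $\prod_{i\in J}G_i$. Put $Y_J=B\mathbb G_J$.

**Lemma 3.1.**

1. *$G_i$ is normally generated by one element $g_i$. Every homomorphism from $G_i$ or $SL(k_i)$ to a group of cardinality less than $|k_i|$ is trivial.*
2. *$H^n(G_i;\mathbb Q)\neq0$ for all $n\ge3$, and $H^2(SL(k_i);\mathbb Q)\ne0$.*

*Proof.* (1) A nonidentity element of $SL(k_i)$ is noncentral in $SL_r(k_i)$ for all large $r$, so it normally generates each of these groups. Hence $SL(k_i)$ is simple.

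A normal subgroup of $G_i$ therefore either lies in the central kernel of $G_i\to SL(k_i)$ or surjects onto $SL(k_i)$. In the second case the quotient of $G_i$ is abelian and perfect, so trivial. Thus any element outside the kernel normally generates $G_i$, and every nontrivial quotient of $G_i$ surjects onto $SL(k_i)$.

(2) Since $k_i\cong k_i(t)$, induction from $K_0(k_i)=\mathbb Z$ gives $K_n(k_i)\otimes\mathbb Q\ne0$ for all $n$. The rational Hurewicz map of a connected H-space is injective [MM, Appendix]. Apply this to $BSt(k_i)^+$ and $BSL(k_i)^+$, and dualize. ∎

Call a space $S$ *$i$-null* if the constant-map inclusion $S\to\mathrm{Map}(Y_i,S)$ is an equivalence. Part (1) below is the familiar epimorphism property of acyclic spaces; see [HH, BJR].

**Lemma 3.2.**

1. *For every space $S$, the map $S\to\mathrm{Map}(Y_i,S)$ is an inclusion of components. Its image consists of the maps that kill $g_i$.*
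2. *If $S$ is $i$-null for all $i\in K$, then $S\simeq\mathrm{Map}(Y_K,S)$.*
3. *Let $\kappa$ be inaccessible and $S$ be $\kappa$-small. Then $S$ is $i$-null for $i\ge\kappa$. If $K\cap\kappa=\emptyset$, then $S^{h\mathbb G_K}\to S$ is an equivalence for every action of $\mathbb G_K$ on $S$.*

*Proof.* (1) The suspension $\Sigma Y_i$ is simply connected and acyclic, hence contractible. So
$$S\times_{\mathrm{Map}(Y_i,S)}S\simeq\mathrm{Map}(\Sigma Y_i,S)\simeq S,$$
which is the first claim. A map killing $g_i$ is trivial on $\pi_1$, so it lifts to a universal cover. A map from an acyclic space to a simply connected space is nullhomotopic by obstruction theory.

(2) For finite $K$, use currying. In general $Y_K$ is the filtered colimit of its finite subproducts.

(3) The first claim follows from (1) and Lemma 3.1. It also applies to the $\kappa$-small space $B\mathrm{Aut}(S)$. By (2), the map $Y_K\to B\mathrm{Aut}(S)$ classifying the action is null. Hence $S^{h\mathbb G_K}\simeq\mathrm{Map}(Y_K,S)\simeq S$. ∎

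## 4. A Boolean ∞-topos

Fix $\mu\in\{\omega,\omega_1\}$. A *support* is a set of fewer than $\mu$ ordinals. For a set $J$ of ordinals, let $\mathcal C_J$ be the simplicial category whose objects are the supports $F\subseteq J$, with
$$\mathrm{Map}(L,F)=\begin{cases}\mathbb G_F&\text{if }F\subseteq L,\\ \emptyset&\text{otherwise.}\end{cases}$$
Composition is $g\circ h=g\cdot(h|_F)$ for $g\in\mathbb G_F$. The empty support is terminal, and $\mathcal C_{J\sqcup J'}=\mathcal C_J\times\mathcal C_{J'}$.

For a presheaf of spaces $A$, unnamed maps $A(F)\to A(L)$ are restrictions along the arrow $1\in\mathbb G_F$. We write $y$ for the Yoneda embedding.

Any two arrows $L\to F$ differ by an automorphism of $L$. A sieve on $F$ is therefore the same as an upward closed set of supports containing $F$. Supports are closed under finite unions, so the nonempty sieves form a Grothendieck topology. Let $\mathcal E_J$ be its ∞-topos of sheaves, and let $c_F$ be the sheafification of $y(F)$.

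**The sheaf condition.** Let $P_K$ be the subterminal presheaf that is nonempty exactly at supports containing $K$. For $K$ disjoint from $F$, the sieve generated by $F\cup K\to F$ is $y(F)\times P_K$. It is the homotopy quotient of $y(F\cup K)$ by the free action of $\mathbb G_K$. So every sheaf satisfies
$$A(F)\xrightarrow{\ \simeq\ }A(F\cup K)^{h\mathbb G_K}\qquad\text{for disjoint supports }F,K.\tag{2}$$

Conversely, (2) implies that $A$ is a sheaf. Every covering sieve $S$ on $F$ contains some $y(F)\times P_K=S\times P_K$. The map $S\times P_K\to S$ is a colimit of maps $y(L)\times P_K\to y(L)$. Hence $A$ is local for both $S\times P_K\to S$ and $S\times P_K\to y(F)$, and so for $S\to y(F)$.

**Slices.** The functor $K\mapsto F\cup K$ is an equivalence $\mathcal C_{J\setminus F}\simeq(\mathcal C_J)_{/F}$ respecting covering sieves. Thus $(\mathcal E_J)_{/c_F}\simeq\mathcal E_{J\setminus F}$. Under this equivalence, the pullback of a map $B\to A$ along $a\in A(F)$ is the sheaf
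$$B_a(K)=\mathrm{fib}_a\big(B(F\cup K)\to A(F\cup K)\big).\tag{3}$$
Up to equivalence, $B_a$ is unchanged when $a$ is moved by $\mathbb G_F$.

**The stalk.** Put $A_\infty=\operatorname{colim}_FA(F)$, the filtered colimit over the poset of supports. This functor preserves colimits and finite limits, and it inverts covering sieves. So sheafification does not change the stalk.

Every arrow of $\mathcal C_J$ is a cover. It follows that:

* a map of sheaves is surjective (an effective epimorphism) exactly when it is surjective on $\pi_0$ of stalks;
* inclusions between subobjects of a sheaf can be tested on stalks;
* $\|A\|$ holds exactly when $A(F)$ is nonempty for some $F$.

**Excluded middle.** Let $A\subseteq B$ be a subsheaf. If some restriction of a section of $B$ lies in $A$, then the section lies in $A$. So the components outside $A$ form a subpresheaf complementary to $A$. After sheafifying, we see that every subobject in $\mathcal E_J$ is complemented.

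**Sets.** Call a $G_J$-set *continuous* if each element is fixed by $G_{J\setminus F}$ for some support $F$. For set-valued presheaves, (2) says that $A(F)=A(F\cup K)^{G_K}$. Hence the stalk identifies the sets of $\mathcal E_J$ with the continuous $G_J$-sets, with inverse
$$M\longmapsto\big(F\mapsto M^{G_{J\setminus F}}\big).$$
Passing to the slice over $c_F$ restricts the action to $G_{J\setminus F}$.

## 5. The universes

Fix an inaccessible $\kappa$. For an ordinal $\alpha$, call a presheaf $A$ on $\mathcal C_J$ *$\alpha$-supported* if $A(F\cap\alpha)\to A(F)$ is an equivalence for every $F$. Call $A$ *bounded*, or *$\kappa$-bounded*, if its values are $\kappa$-small and it is $\alpha$-supported for some $\alpha<\kappa$.

Let $\rho:\mathcal C_J\to\mathcal C_{J\cap\alpha}$ be the projection. Since $\mathcal C_{J\setminus\alpha}$ has a terminal object, $\rho^*$ is fully faithful on presheaves. Its image consists of the $\alpha$-supported presheaves. For $\alpha<\kappa$, the category $\mathcal C_{J\cap\alpha}$ is $\kappa$-small.

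**Lemma 5.1.** *Bounded presheaves have $\kappa$-small stalks. They are closed under $\kappa$-small limits and colimits, pointwise truncations, and dependent products along maps of bounded presheaves.*

*Proof.* The stalk of an $\alpha$-supported presheaf can be computed on supports in $\alpha$. Any $\kappa$-small diagram of bounded presheaves lies in the image of a single $\rho^*$, and $\rho^*$ preserves pointwise constructions. This proves everything except the last claim.

Let $B\to A\xrightarrow{f}\Gamma$ be presheaves with $\kappa$-small values on $\mathcal C_{J\cap\alpha}$. Take $\gamma\in(\rho^*\Gamma)(c,d)=\Gamma(c)$. The fibre of $\Pi_{\rho^*f}\rho^*B$ over $\gamma$ is the space of maps
$$(y(c)\times_\Gamma A)\boxtimes y(d)\to\rho^*B$$
over $\rho^*A$, where $\boxtimes$ is the external product. The left adjoint of $\rho^*$ takes the colimit in the second variable. It sends the source to $y(c)\times_\Gamma A$, because a representable has contractible colimit. So $\rho^*$ preserves $\Pi_fB$.

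Finally, mapping spaces between presheaves with $\kappa$-small values on a $\kappa$-small category are $\kappa$-small. ∎

**Lemma 5.2.** *Let $\alpha$ be any ordinal. If $Z$ is a sheaf on $\mathcal C_{J\cap\alpha}$ whose values are $i$-null for all $i\ge\alpha$, then $\rho^*Z$ is a sheaf.*

*Proof.* In (2), write $\mathbb G_K=\mathbb G_{K\cap\alpha}\times\mathbb G_{K\setminus\alpha}$. The second factor acts trivially. Therefore
$$(\rho^*Z)(F\cup K)^{h\mathbb G_K}\simeq\mathrm{Map}\big(Y_{K\setminus\alpha},Z(F\cap\alpha)\big)\simeq Z(F\cap\alpha),$$
by (2) for $Z$ and Lemma 3.2(2). ∎

The next lemma is the central step.

**Lemma 5.3.** *The sheafification of a bounded presheaf $A$ is bounded.*

*Proof.* Choose $\alpha<\kappa$ such that $A=\rho^*A_0$ is $\alpha$-supported and $|\alpha|$ exceeds the cardinality of every fundamental group of $A_\infty$. Let $Z$ be the sheafification of $A_0$ on $\mathcal C_{J\cap\alpha}$. Then $Z_\infty\simeq A_\infty$.

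The values of $Z$ are $\kappa$-small. Indeed, on a $\kappa$-small site, sheafification is an iteration of length less than $\kappa$ of an operation built from $\kappa$-small limits and colimits [L, proof of 6.2.2.7].

Fix $i\ge\alpha$. By Lemma 3.2(1), the map $Z\to\mathrm{Map}(Y_i,Z(-))$ is a monomorphism of sheaves. We show that it is surjective. Given $f:Y_i\to Z(F)$, the homomorphism
$$G_i\to\pi_1(Z_\infty,f(*))=\operatorname{colim}_{L\supseteq F}\pi_1(Z(L),f(*))$$
is trivial by Lemma 3.1. So the single element $g_i$ dies in some $\pi_1Z(L)$. By Lemma 3.2(1), the restriction of $f$ to $L$ is homotopic to a constant.

The monomorphism is therefore an equivalence, so every $Z(F)$ is $i$-null. By Lemma 5.2, $\rho^*Z$ is a bounded sheaf.

The functor $\rho^*$ preserves colimits and sends each generating local equivalence $y(F)\times P_K\to y(F)$ to a map of the same form. Hence $A\to\rho^*Z$ is a local equivalence, and $\rho^*Z$ is the sheafification of $A$. ∎

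Limits and dependent products of sheaves are computed in presheaves. Colimits and truncations are obtained by sheafifying the pointwise ones. So **bounded sheaves are closed in $\mathcal E_J$ under $\kappa$-small limits and colimits, dependent products and truncations.** In particular $0$, $1$, $2$ and $\mathbb N$ are bounded.

**Lemma 5.4.** *Let $B\to A$ be a map of sheaves with $A$ bounded. Then $B$ is bounded if and only if every $B_a$ is bounded. If $A$ and $B$ are $\alpha$-supported, so is every $B_a$.*

*Proof.* The last assertion and the forward implication follow from (3).

Conversely, let $A$ be $\alpha$-supported with $\alpha<\kappa$. There are fewer than $\kappa$ pairs consisting of a support $K\subseteq J\cap\alpha$ and a component $a$ of $A(K)$. Choose $\beta$ with $\alpha\le\beta<\kappa$ such that all the corresponding $B_a$ are $\beta$-supported.

Given $F$, put $K=F\cap\alpha$. Then $A(K)\simeq A(F\cap\beta)\simeq A(F)$. Over $a\in A(K)$, the map $B(F\cap\beta)\to B(F)$ induces the equivalence
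$$B_a((F\setminus K)\cap\beta)\to B_a(F\setminus K).$$
So $B$ is $\beta$-supported. Also $B(F)$ is $\kappa$-small, since it has $\kappa$-small fibres over the $\kappa$-small space $A(F)$. ∎

**Lemma 5.5.** *Let $A\in\mathcal E_J$ and let $K\subseteq J$ be a support. Then $A$ is bounded if and only if $A'=A(K\cup-)\in\mathcal E_{J\setminus K}$ is bounded.*

*Proof.* The forward implication is immediate. For the converse, treat $K\setminus\kappa$ and $K\cap\kappa$ in succession. This reduces us to two cases.

*Case $K\cap\kappa=\emptyset$.* By (2) and Lemma 3.2(3), the map $A(F)\to A(F\cup K)=A'(F\setminus K)$ is an equivalence for all $F$. Hence $A$ is bounded.

*Case $K\subseteq\kappa$.* Choose $\alpha<\kappa$ such that $K\subseteq\alpha$ and $A'$ is $\alpha$-supported. By (2), the map $A(F\cap\alpha)\to A(F)$ is obtained from the equivalence
$$A((F\cap\alpha)\cup K)\to A(F\cup K)$$
by taking homotopy fixed points of $\mathbb G_{K\setminus F}$. So it is an equivalence. That group is $\kappa$-small, so $A(F)$ is $\kappa$-small. ∎

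**Lemma 5.6.** *The W-type of a map $B\to A$ of bounded sheaves is bounded.*

*Proof.* Let $\Phi(T)=\sum_{a:A}(B_a\to T)$. This functor preserves bounded sheaves and monomorphisms. Form its initial chain: $W_0=0$, $W_{\xi+1}=\Phi(W_\xi)$, with colimits at limit stages. Filtered colimits in an ∞-topos are left exact, so all transition maps are monomorphisms. Each $W_\xi$ with $\xi<\kappa$ is bounded.

Choose an infinite regular $\nu<\kappa$ exceeding the number of components of every fibre of $B_\infty\to A_\infty$. A section of $\Phi(W_\nu)$ over $F$ consists of $a\in A(F)$ and a map $t:B_a\to W_\nu(F\cup-)$. By the choice of $\nu$, the stalk of $t$ lands in $(W_\xi)_\infty$ for some $\xi<\nu$. Inclusions of subobjects are tested on stalks, so $t$ factors through $W_\xi$. The section therefore lies in $W_{\xi+1}\subseteq W_\nu$.

Thus $W_\nu\to\Phi(W_\nu)$ is an equivalence. The initial chain has converged, so $W_\nu$ is the initial algebra. ∎

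Now fix inaccessibles $\kappa_0<\kappa_1<\cdots$ and an ordinal $I$.

**Proposition 5.7.** *There is a model of HoTT with excluded middle in $\mathcal E_I$ in which the types in $U_m$ over $c_F$ are, up to equivalence, the $\kappa_m$-bounded objects of $\mathcal E_{I\setminus F}$.*

*Proof.* We use Shulman's theorem [Sh, Theorem 6.3 and §§8–11]. A left exact localization of an injective model category of simplicial presheaves interprets Martin-Löf type theory with W-types, pushouts and truncations. For each sufficiently large inaccessible it has a strict univalent universe, classifying the fibrations with fibres below that size and closed under the basic type formers.

Apply this to our presentation of $\mathcal E_I$. Choose such universes $V_0:V_1:\cdots$, so large that $V_m$ classifies all $\kappa_m$-bounded objects over all $c_F$.

*Definition.* Let $U_m(F)\subseteq V_m(F)$ be the union of the components that classify $\kappa_m$-bounded objects. By Lemma 5.5, this is a subpresheaf and a sheaf.

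The inclusion $U_m\to V_m$ has the right lifting property against pointwise trivial cofibrations, because these are pointwise surjective on components. So it is an injective fibration between local objects, and hence a fibration in the localized model category. Restrict the universal family to $U_m$. It remains univalent, since $U_m\to V_m$ is a homotopy monomorphism.

*Closure.* The type formers commute with base change, so closure can be checked over each $c_F$. Lemma 5.4 gives Σ-types. Together with the closure properties stated after Lemma 5.3, it also gives Π-types, identity types, sums, $\mathbb N$, pushouts and truncations. Lemma 5.6 gives W-types.

Since $U_m$ is a union of components of $V_m$, the operations on codes and the lifts $V_m\to V_{m+1}$ restrict strictly. All equations between them are inherited.

*The hierarchy.* The fibrant subobject $U_m$ of $V_m$ has a code in $V_{m+1}$. We must show that $U_m$ is $\kappa_{m+1}$-bounded. Write $\kappa=\kappa_m$.

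By univalence, $U_m(F)$ is the space of $\kappa$-bounded sheaves on $\mathcal C_{I\setminus F}$. By Lemmas 3.2(3) and 5.2, pullback along the projection identifies this with the space of $\kappa$-bounded sheaves on $\mathcal C_{(I\cap\kappa)\setminus F}$. The latter space is $\kappa_{m+1}$-small. Under these identifications, $U_m(F\cap\kappa)\to U_m(F)$ is the identity. So $U_m$ is $\kappa_m$-supported, and hence $\kappa_{m+1}$-bounded.

Finally, every subobject is complemented, so excluded middle holds. Every proposition is then equivalent to $0$ or $1$, which gives resizing. ∎

## 6. Proofs of Theorems C and D

For Theorem C take $I=\sup_m\kappa_m$. If $\mu=\omega$, put $X=\mathbb N$. If $\mu=\omega_1$, put $X=2^{\mathbb N}$. In both cases the type $X$ is interpreted by the ordinary set with trivial action, and $\mu\le|X|<\kappa_0$. Hence:

> $(*)$ For every injection $s:X\to I$ and every support $F$, some $s(x)$ lies outside $F$.

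Fix $m$ and put $\kappa=\kappa_m$.

**Lemma 6.1.** *A continuous $G_J$-set $M$ is bounded if and only if $|M|<\kappa$.*

*Proof.* Necessity is Lemma 5.1. If $|M|<\kappa$, choose a cardinal $\alpha<\kappa$ greater than $|\mathrm{Sym}(M)|$. By Lemma 3.1, $G_i$ acts trivially for $i\ge\alpha$. So $M$ is $\alpha$-supported. ∎

For an injection $s:X\to I$, define
$$E_s=\coprod_{x\in X}G_{s(x)},$$
where $G_I$ acts on the summand at $x$ by translation through the coordinate $s(x)$. This is a continuous $G_I$-set, and its projection to $X$ is surjective.

**Lemma 6.2.** *Suppose all values of $s$ are at least $\alpha$. Over any $c_F$, no $\alpha$-supported sheaf $D$ has a map $h:D\to E_s$ whose composite to $X$ is surjective.*

*Proof.* Suppose $h$ exists. By $(*)$, choose $x$ with $s(x)\notin F$. By surjectivity there are a support $K$ and $d\in D(K)$ lying over $x$. Since $D$ is $\alpha$-supported, we may take $K\subseteq\alpha$.

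Then $s(x)\notin F\cup K$, so $h(d)\in E_s(F\cup K)$ is fixed by $G_{s(x)}$. But $h(d)$ lies in the summand on which this nontrivial group acts freely. ∎

**Proof of C(1).** Suppose WISC$_{U_m}(X)$ has a witness $(T,D)$ over some $c_F$. By Lemma 5.4, both $T$ and $\sum_tD_t$ are $\alpha$-supported for some $\alpha<\kappa$. Choose an injection $s:X\to[\alpha,\kappa)$. By Lemma 6.1, $E_s$ lies in $U_m$.

Over some larger support there are then a section $t$ of $T$ and a map $D_t\to E_s$ over $X$. By Lemma 5.4, $D_t$ is $\alpha$-supported. This contradicts Lemma 6.2. So WISC$_{U_m}(X)$ is interpreted by the empty sheaf. ∎

**Proof of C(2).** Choose an injection $s:X\to[\kappa_m,\kappa_{m+1})$. Then $E_s$ is a set in $U_{m+1}$. Every type in $U_m$ over any $c_F$ is $\kappa_m$-supported. Apply Lemma 6.2 with $\alpha=\kappa_m$. ∎

**Proof of C(3).** Fix $n\ge3$. For each $i<\kappa$, use Lemma 3.1 to choose
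$$0\ne u_i\in H^n(G_i;\mathbb Q)=\mathrm{Ext}^n_{\mathbb Z[G_i]}(\mathbb Z,\mathbb Q).$$
By truncating the bar resolution and pushing out, represent $u_i$ by an $n$-extension $e_i$ whose terms have cardinality at most $|k_i|$. Regard $e_i$ as a sequence of continuous $G_I$-modules through the projection $G_I\to G_i$.

For an injection $s:X\to\kappa$, push out $\bigoplus_{x\in X}e_{s(x)}$ along the sum map $\bigoplus_X\mathbb Q\to\mathbb Q$. This gives an exact sequence of continuous modules
$$\xi_s:\quad0\to\mathbb Q\to M_n\to\cdots\to M_1\to\mathbb Z[X]\to0 .$$
Its terms lie in $U_m$ by Lemma 6.1. So $\xi_s$ defines a global element of the internal group $\mathrm{Ext}^n_{\mathbb Z}(\mathbb Z[X],\mathbb Q)$ computed in $U_m$. Call this group $\mathcal X_m$.

*Claim.* If $s$ and $t$ have disjoint images, then $\xi_s$ and $\xi_t$ differ in the stalk of $\mathcal X_m$.

Suppose they agree. Since quotients are effective, the type of zigzags between them has a section over some $c_F$. The length of this zigzag is a section of $\mathbb N$ over $c_F$, hence an ordinary natural number. So we obtain an ordinary finite zigzag of $n$-extensions of $G_{I\setminus F}$-modules.

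By $(*)$, choose $x$ with $i=s(x)\notin F$. Restrict the zigzag to $G_i$, and pull it back along the map $\mathbb Z\to\mathbb Z[X]$ sending $1$ to $[x]$. Then $\xi_s$ gives the class $u_i$. On the other hand, $G_i$ acts trivially on $\xi_t$, since $i$ is not in the image of $t$. So $\xi_t$ gives a class in the image of $\mathrm{Ext}^n_{\mathbb Z}(\mathbb Z,\mathbb Q)=0$. This contradicts $u_i\ne0$ and proves the claim.

There are $\kappa_m$ injections $X\to\kappa_m$ with pairwise disjoint images. Hence the stalk of $\mathcal X_m$ has at least $\kappa_m$ elements. Stalks preserve injections and surjections, and are unchanged by passing to the slice over $c_F$. By Lemma 6.1, $\mathcal X_m$ is not a subquotient of a set in $U_m$ over any $c_F$.

Finally, $\mathcal X_m$ lies in $U_{m+1}$, whereas $\mathcal X_{m+1}$ is not a quotient of a set in $U_{m+1}$. So $\mathcal X_m\to\mathcal X_{m+1}$ is not surjective. ∎

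**Dependent choice.** Let $\mu=\omega_1$. Work over some $c_F$, with a set $A$, an element $a_0$ and a total relation on $A$. The relation is total on the stalk, so we can choose a sequence $a_0,a_1,\dots$ there with consecutive terms related. Choose a support for each $a_j$. Their union is countable, so it is a support, and over it the sequence defines a map $\mathbb N\to A$. Thus the required sequence merely exists. This completes Theorem C. ∎

**Proof of Theorem D.** Take $I=\kappa_0$ and $\mu=\omega$. The proof of C(1) applies unchanged for $m=0$.

For collection, work in $\mathcal E_J$ with $J=I\setminus F$. Let $A$ be $\kappa_m$-bounded and let $C\to A$ be surjective. For each of the fewer than $\kappa_m$ components $a$ of $A_\infty$, choose a support $K_a$ and a point of $C(K_a)$ lying over $a$. These points define a map
$$B=\coprod_ac_{K_a}\to C,$$
whose composite to $A$ is surjective.

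Each $K_a$ is a finite subset of $\kappa_0$, so $y(K_a)$ is $\kappa_0$-bounded. By Lemmas 5.1 and 5.3, $B$ is $\kappa_m$-bounded. If $C$ is a set, we may also replace $B$ by the set $\|B\|_0$. ∎

## 7. Proof of Theorem B

Let $\kappa$ be inaccessible, put $I=\kappa$, and use finite supports. Replace $G_i$ by $H_i=SL(k_i)$, and consider the ordinary Boolean Grothendieck topos of continuous $H_I$-sets. It models extensional type theory with a hierarchy of sufficiently large strict universes $V_0,V_1,\dots$ [GSS].

Let $U\subseteq V_0$ be the invariant subset of codes whose fibres have fewer than $\kappa$ elements, and use the hierarchy $U,V_1,V_2,\dots$. The underlying sets of dependent products and W-types embed in the corresponding ordinary ones. Hence $U$ is closed under these, as well as under dependent sums, identity types, coproducts and quotients. It contains $2$ and $\mathbb N$. So $\mathrm{Set}_U$ is a Boolean topos with natural numbers.

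Elements of the underlying set of an internal Ext group are represented by extensions equivariant under some $H_{I\setminus F}$. Two such elements are equal exactly when the extensions are connected by a zigzag after enlarging $F$.

**Ext¹ is small.** The orbits $H_I/H_{I\setminus F}$ generate the topos. So it suffices to consider $R,A,B$ with continuous actions of some $H_{I\setminus F}$, all of cardinality at most an infinite $\lambda<\kappa$.

The middle term of any extension of $B$ by $A$ also has cardinality at most $\lambda$. Put $\alpha=(2^\lambda)^+$. By Lemma 3.1, each $H_i$ with $i\ge\alpha$ acts trivially on all these sets whenever it acts.

Every element of the internal $\mathrm{Ext}^1$ is therefore determined by three data: a finite set $K\subseteq\alpha$, an ordinary extension of cardinality at most $\lambda$, and an action of $H_{\alpha\setminus(F\cup K)}$ on that extension. Up to isomorphism there are fewer than $\kappa$ such triples. So $\mathrm{Ext}^1_R(B,A)$ is isomorphic to a set in $U$.

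**Ext² is large.** By Lemma 3.1, $H^2(H_i;\mathbb Q)\ne0$ for every $i$. The construction and the claim in the proof of C(3) now apply with $H_i$ in place of $G_i$, $n=2$ and $X=\mathbb N$. They give $\kappa$ distinct elements in the underlying set of $\mathrm{Ext}^2_{\mathbb Z}(\mathbb Z[\mathbb N],\mathbb Q)$. So this group embeds in no set in $U$. ∎
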